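\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Splitting Theorems for Vector Bundles of Small Regularity}
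\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A free monad on projective space $\PP^r$ is a complex
\begin{equation}\label{Monad.Intro}
0 \lra F^{-1} \lra F^0 \lra F^1 \lra 0
\end{equation}
whose terms are direct sums of line bundles, and whose only cohomology is a vector bundle $E$ in the middle. When $F^{-1} = U_1 \otimes \OO_{\PP^r}(-1)$, $F^0 = U_0 \otimes \OO_{\PP^r}$ and $F^1 = 0$, one obtains the Steiner bundles. This special case is already very rich: Lazarsfeld and Sheridan \cite{LS} use Castelnuovo--Mumford regularity to show that any smooth projective variety can be read off from a suitable Steiner bundle. What monads cannot supply is a bundle of small rank. Mohan Kumar, Peterson and Rao \cite{KPR} proved that the cohomology of \eqref{Monad.Intro} either splits, i.e.\ is a direct sum of line bundles, or has rank at least $r-1$.

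Whether there are any non-split bundles of rank $e \le r-2$ for large $r$ is a well-known problem of Hartshorne \cite{Hartshorne1, Hartshorne2}. In characteristic zero no example is known once $r \ge 6$. The splitting criteria of Horrocks \cite{Horrocks}, of Evans and Griffith \cite{EG}, and of \cite{KPR} assume that many of the modules $H^i_*(E) = \oplus_j\, H^i(\PP^r, E(j))$ vanish outright. A second group of results asks only that $E$ be small in some numerical sense compared with $r$. These include the Babylonian tower theorems \cite{BV, Tyurin, Sato, Flenner, Coanda}, Ran's work in rank two \cite{Ran}, and the theorem of Bertram, Ein and Lazarsfeld \cite{BEL} on varieties cut out by equations of low degree.

Our aim here is to rule out non-split bundles in the whole range $e \le r-2$, under a bound on regularity that is nearly linear in $r$. Say that the group $H^i(\PP^r, E(j))$ lies in \textit{row} $i+j$, and define the \textit{width} $w(E)$ to be the least number of consecutive rows that contain all the non-zero groups with $0 < i < r$. By Horrocks' theorem, $w(E) = 0$ exactly when $E$ splits. By Serre duality,
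\[ w(E) \ \le \ \reg(E) + \reg(E^*). \]
Writing $\log$ for the logarithm to base $2$, our main result is

\begin{theoremalpha}\label{Thm.A}
Let $E$ be a vector bundle on $\PP^r$ of rank $e \le r-2$ and width $w \le r/16$. Then $E$ splits in each of the following cases:
\begin{itemize}
\item[$(i)$.] $w \log e \le r/4$;
\vskip 4pt
\item[$(ii)$.] $(e+1) \log e \le r/2$, and the ground field has characteristic zero.
\end{itemize}
In particular, in any characteristic, a bundle of rank at most $r-2$ splits as soon as
\[ \reg(E) + \reg(E^*) \ \le \ \frac{r}{4 \log r}. \]
\end{theoremalpha}

\noi The hypothesis on the rank is optimal, since for odd $r$ the null-correlation bundle has rank $r-1$ and width $2$.

For comparison, put $k = \reg(E) + \reg(E^*)$. Over $\CC$, a general section of $E(\reg E)$ vanishes along a smooth subvariety of codimension $e$ cut out by forms of degree $k$, and \cite{BEL} shows that this is a complete intersection if $k \le r/2e$. That range shrinks like $1/e$, and it is empty for $e > r/2$. In Theorem \ref{Thm.A} the factor $e$ is replaced by $\log e$. For $e = 2$ over $\CC$ a better constant follows from \cite{Ran}. But for ranks comparable to $r$, the Theorem is new as far as we know even for fixed $k$ and $r \gg 0$. It does not settle Hartshorne's problem, as it says nothing about bundles of large width.

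Statement (i) is a consequence of a structure theorem that reaches well beyond rank $r$. It asserts that in small width, Steiner bundles and the other monads \eqref{Monad.Intro} account for all bundles up to a rank which is quadratic in $r$.

\begin{theoremalpha}\label{Thm.B}
Let $E$ be a non-split vector bundle on $\PP^r$ of rank $e$ and width $w \le r/16$. Assume that
\[ w \log e \ \le \ \frac{r}{4} \qquad \text{and} \qquad e \ \le \ \frac{r^2}{3w}. \]
Then $H^i_*(E) = 0$ for $2 \le i \le r-2$, and $E$ is the cohomology of a free monad.
\end{theoremalpha}

\noi (The bundle $\Omega^2_{\PP^r}$ and the Tango bundle show that there is little room for improvement: see Example \ref{Sharpness.Example}.)

The proofs apply Boij--S\"oderberg theory twice. In \S 1 we use the Eisenbud--Schreyer decomposition of cohomology tables \cite{ES} to show that the groups $H^i(E(j))$ with $i$ far from $0$ and $r$ have dimension less than $1$. Hence $E$ is the cohomology of a free complex of length at most $2 \log e$. In \S 2 we apply the Eisenbud--Erman decomposition \cite{EE} to the two halves of this complex, and find that the ranks of its terms fall off quickly away from the middle. On the other hand, a term next to the end has rank at least $r+1$. So if the complex has more than three terms, then $E$ has large rank. Theorem \ref{Thm.A} is deduced in \S 3. The idea of estimating pure diagrams to get lower bounds in the presence of small regularity is due to Erman \cite{Erman}, who applied it to Betti numbers of modules; see also \cite{BW}.

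The ground field $\kk$ is algebraically closed, of arbitrary characteristic unless we say otherwise. We assume $r \ge 2$, and write $S = \kk[x_0, \ldots, x_r]$. Modules are graded, and complexes are indexed cohomologically.

\numberwithin{equation}{section}

\section{Cohomology in the middle degrees}

Let $E$ be a vector bundle of rank $e$ and width $w$ on $\PP^r$. Define the \textit{reach} $a = a(E)$ to be the least integer $a \ge 0$ such that
\[ H^i_*(E) \, = \, 0 \quad \text{for } \ a < i < r-a. \]
Thus $a \le r/2$, and $a = 0$ if and only if $E$ splits. Serre duality pairs the $i$-th cohomology of $E$ in row $t$ with the $(r-i)$-th cohomology of $E^*$ in row $-t-1$. So width and reach are unchanged upon twisting or dualizing. When $a \ge 1$, we may therefore replace $E$ by a twist of $E$ or $E^*$ and arrange that
\begin{equation}\label{Normalization}
\begin{gathered}
H^a_*(E) \ne 0, \quad \text{and} \\
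H^i(E(t-i)) = 0 \ \text{ for } 0<i<r \ \text{ unless } 0 \le t \le w-1.
\end{gathered}
\end{equation}

The goal of this section is the following

\begin{proposition}\label{Reach.Prop}
Assume that $1 \le w \le r/16$ and $e \le r^2/3w$. Then
\begin{equation}\label{Reach.Inequality}
e \ \ge \ \prod_{m=0}^{a-1} \frac{r-m}{w+m}, \qquad \text{and} \qquad a \ \le \ \log e.
\end{equation}
\end{proposition}

We first recall the result of Eisenbud and Schreyer. Given integers $\lambda = (\lambda_1 \ge \ldots \ge \lambda_r)$, put $\lambda_0 = +\infty$ and $\lambda_{r+1} = -\infty$. For $0 \le i \le r$ and $t \in \ZZ$, set
\begin{equation}\label{Gamma.Def}
\gamma_\lambda(i,t) \ = \ \frac{1}{r!} \ \prod_{l \le i} \big( \lambda_l - t + i - l \big) \ \prod_{l > i} \big( t - \lambda_l + l - i \big)
\end{equation}
if $\lambda_{i+1} \le t < \lambda_i$, and $\gamma_\lambda(i,t) = 0$ otherwise. Here $l$ runs from $1$ to $r$, and all the factors in \eqref{Gamma.Def} are positive. This is the cohomology table, divided by the rank, of a supernatural bundle whose Hilbert polynomial has the roots $\lambda_l - l$.

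\begin{theorem}[{\cite[Theorem 0.5 and \S 6]{ES}}]\label{ES.Thm}
There are finitely many sequences $\lambda$, and rational numbers $c_\lambda > 0$, such that
\[ h^i\big(\PP^r, E(t-i)\big) \ = \ \sum_\lambda \, c_\lambda \, \gamma_\lambda(i,t) \quad \text{for all } i \text{ and } t. \]
\end{theorem}

\noi Taking $i = 0$ and $t \gg 0$ shows that $\sum c_\lambda = e$. Consequently, if $H^i(E(t-i)) \ne 0$, then one of the sequences $\lambda$ that occur satisfies
\begin{equation}\label{Integrality}
e \cdot \gamma_\lambda(i,t) \ \ge \ 1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Reach.Prop}]
Normalize $E$ as in \eqref{Normalization}. Suppose that $\lambda$ occurs in the decomposition, and that $\lambda_i > \lambda_{i+1}$ for some $0<i<r$. Since there is no cancellation,
\begin{equation}\label{Descent}
H^i(E(t-i)) \ne 0 \quad \text{for all } \ \lambda_{i+1} \le t < \lambda_i.
\end{equation}
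Applying this to the first and last such $i$, we see that every non-constant $\lambda$ that occurs has
\begin{equation}\label{Box}
w \, \ge \, \lambda_1 \, \ge \, \ldots \, \ge \, \lambda_r \, \ge \, 0.
\end{equation}
Now let $t$ be the smallest integer with $H^a(E(t-a)) \ne 0$, so that $0 \le t \le w-1$. Fix a sequence $\lambda$ satisfying \eqref{Integrality} for $i = a$. Then $\lambda_{a+1} \le t < \lambda_a$, and \eqref{Box} holds. We estimate $\gamma_\lambda(a,t)$ in two ways.

The first estimate is crude, and serves to show that $a < r/4$. By \eqref{Box} and Vandermonde's identity,
\[
\gamma_\lambda(a,t) \ \le \ \binom{w-t+a-1}{a} \binom{t+r-a}{r-a} \binom{r}{a}^{-1} \ \le \ \binom{r+w-1}{r} \binom{r}{a}^{-1}.
\]
Put $\alpha = r/w \ge 16$. One has $w! \ge 3(w/3)^w$ by induction on $w$, whence
\[ \binom{r+w-1}{r} \ = \ \frac{1}{\alpha+1} \binom{r+w}{w} \ \le \ \frac{(r+w)^w}{(\alpha+1)\, w!} \ \le \ (3\alpha+3)^{w-1}. \]
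Moreover $e \le w\alpha^2/3 \le 2^{w-1} \alpha^2/3$. Both $\alpha^2/3$ and $6\alpha+6$ are less than $2^{\alpha/2}$ for $\alpha \ge 16$, so \eqref{Integrality} gives
\[ \binom{r}{a} \ \le \ \frac{\alpha^2}{3} \, (6\alpha+6)^{w-1} \ < \ 2^{r/2}. \]
But if $r/4 \le a \le r/2$ then $\binom{r}{a} \ge (r/a)^a \ge 2^{r/2}$, because the concave function $x \log (1/x)$ takes the value $1/2$ at $x = 1/4$ and at $x = 1/2$. Therefore $a < r/4$.

The second estimate uses the choice of $t$. By \eqref{Descent}, the minimality of $t$ forces $\lambda_{a+1} = t$. Again by \eqref{Descent}, the vanishing of $H^i_*(E)$ for $a<i<r-a$ then forces
\[ \lambda_{a+1} \, = \, \lambda_{a+2} \, = \, \ldots \, = \, \lambda_{r-a} \, = \, t. \]
So the factors of \eqref{Gamma.Def} with $a < l \le r-a$ multiply out to $(r-2a)!$. Pair the remaining factors $l = a-m$ and $l = r-m$, for $0 \le m \le a-1$. By \eqref{Box}, the product of such a pair is at most
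\[ (w+m-t)(r-a-m+t) \ \le \ (w+m)(r-a-m). \]
The inequality holds because $t \ge 0$ and $w + m \le r-a-m$, the latter since $w + 3a \le r$. Hence
\[ \gamma_\lambda(a,t) \ \le \ \frac{(r-2a)!}{r!} \, \prod_{m=0}^{a-1} (w+m)(r-a-m) \ = \ \prod_{m=0}^{a-1} \frac{w+m}{r-m}. \]
Together with \eqref{Integrality}, this is the first inequality in \eqref{Reach.Inequality}. Each factor on the right is at most $(\tfrac{1}{16} + \tfrac14)/\tfrac34 < \tfrac12$, so $e \ge 2^a$.
\end{proof}

\section{Proof of Theorem \ref{Thm.B}}

By a \textit{minimal complex} we mean a bounded complex $T$ of finitely generated free $S$-modules whose differentials have entries in $(x_0, \ldots, x_r)$. Any bounded complex with finitely generated cohomology is quasi-isomorphic to such a $T$, and $T^l \otimes \kk = H^l(T \Lotimes \kk)$. The \textit{Betti table} of $T$ records the number of generators of each $T^l$ in each degree.

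Given an integer $s$ and integers $d_0 < \ldots < d_{r+1}$, the corresponding \textit{pure table} has, for each $0 \le m \le r+1$, the entry
\[ b_m \ = \ \prod_{n \ne m} \frac{1}{|d_n - d_m|} \]
in position $s-m$ and degree $d_m$. Its other entries are zero. We will use:

\begin{theorem}[Eisenbud--Erman]\label{EE.Thm}
The Betti table of a minimal complex whose cohomology has finite length is a positive rational combination of pure tables.
\end{theorem}

\noi This is \cite[Corollary 0.3]{EE}, combined with the case of resolutions \cite[Theorem 0.2]{ES}.

Fix integers $w \ge 1$ and $1 \le a < r/2$, and put
\[ \theta_s \ = \ \frac{sw}{r+w+1-s} \qquad (1 \le s \le a). \]
These numbers increase with $s$. The first point is that they bound the ratios of consecutive terms at the right-hand end of a complex occupying $w$ rows.

\begin{lemma}\label{Ratio.Lemma}
Assume that $\theta_a \le 1$. Let $T$ be a minimal complex such that $H^i(T)_j = 0$ unless $1 \le i \le a$ and $0 \le i+j \le w-1$. Then
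\[ \rk T^1 \ \le \ \theta_a \cdot \rk T^0, \]
and if $a \ge 2$,
\[ \rk T^{a-1} \ \le \ \theta_2 \theta_3 \cdots \theta_a \cdot \rk T^0. \]
\end{lemma}

\begin{proof}
The space $T^l \otimes \kk$ has a filtration by subquotients of the groups $\Tor_{i-l}(H^i(T), \kk)$. These in turn are subquotients of $\Lambda^{i-l} S_1 \otimes H^i(T)$. Therefore $T^l = 0$ unless $-r \le l \le a$, and the generators of $T^l$ have degrees $d$ with $0 \le d + l \le w-1$. The same constraints hold for each pure table in the decomposition of Theorem \ref{EE.Thm}. For such a table, then,
\[ 1 \le s \le a, \qquad \text{and} \qquad n-m \ \le \ d_n - d_m \ \le \ n-m+w-1 \quad \text{for } \ m<n. \]

We assert that
\begin{equation}\label{Ratio.Eqn}
b_m \ \le \ \theta_{m+1} \, b_{m+1} \quad \text{for } \ 0 \le m < s.
\end{equation}
In fact, put $g = d_{m+1} - d_m \ge 1$. Then
\[
\frac{b_m}{b_{m+1}} \ = \ \prod_{n<m} \Big( 1 + \frac{g}{d_m - d_n} \Big) \prod_{n>m+1} \Big( 1 - \frac{g}{d_n - d_m} \Big),
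\]
and all the factors are positive. The bounds on the $d_n$ and Bernoulli's inequality give
\[
\frac{b_m}{b_{m+1}} \ \le \ \prod_{u=1}^{m} \Big( 1 + \frac1u \Big)^g \prod_{v=w+1}^{r+w-m} \Big( 1 - \frac1v \Big)^g \ = \ \Big( \frac{(m+1)\,w}{r+w-m} \Big)^g \ = \ \theta_{m+1}^{\,g}.
\]
As $\theta_{m+1} \le \theta_a \le 1$, this proves \eqref{Ratio.Eqn}.

It suffices to check the Lemma for each pure table. The entries in positions $1$ and $0$ are $b_{s-1}$ and $b_s$, and their ratio is at most $\theta_s \le \theta_a$. The entry in position $a-1$ vanishes unless $s = a$ or $s = a-1$. In these two cases its ratio to the entry in position $0$ is, respectively,
\[ \frac{b_1}{b_a} \le \theta_2 \cdots \theta_a \qquad \text{and} \qquad \frac{b_0}{b_{a-1}} \le \theta_1 \cdots \theta_{a-1} \le \theta_2 \cdots \theta_a. \qedhere \]
\end{proof}

We next represent a bundle by a short complex. The construction is in essence due to Horrocks \cite{Horrocks}; see also \cite{Walter}. A tilde denotes the associated complex of sheaves on $\PP^r$.

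\begin{lemma}\label{Complex.Lemma}
Let $E$ be a vector bundle of reach $a$, with $1 \le a < r/2$.
\begin{itemize}
\item[$(i)$.] There is a minimal complex $F$, with $F^l = 0$ for $|l| > a$, such that $\widetilde F$ is quasi-isomorphic to $E$.
\vskip 4pt
\item[$(ii)$.] For any such $F$ one has $H^i(F) = H^i_*(E)$ for all $i \le a$. Moreover there is a minimal complex $T$, with $H^i(T) = H^i_*(E)$ for $1 \le i \le a$ and no other cohomology, such that
\[ \rk T^0 \le \rk F^0 \qquad \text{and} \qquad \rk T^l = \rk F^l \ \text{ for } l \ge 1. \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be the \v{C}ech complex of $\oplus_j E(j)$ for the standard affine cover, so that $H^i(C) = H^i_*(E)$. Each term of $C$ is a sum of modules on which some variable acts invertibly, and hence $C \Lotimes \kk = 0$. The truncation $\tau_{\le a} C$ has finitely generated cohomology; let $F$ be its minimal complex. The modules $H^i(F)$ have finite length for $i \ne 0$, so $\widetilde F$ is quasi-isomorphic to $E$. Clearly $F^l = 0$ for $l > a$. The triangle $F \to C \to \tau_{>a} C$ shows that
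\[ F^l \otimes \kk \ \cong \ H^{l-1} \big( (\tau_{>a} C) \Lotimes \kk \big). \]
The cohomology of $\tau_{>a}C$ lies in degrees $\ge r-a$, and $\kk$ has projective dimension $r+1$. So the right side vanishes for $l < -a$. This proves (i).

For (ii), consider the spectral sequence $H^q_*(\widetilde F^l) \Rightarrow H^{l+q}_*(E)$. Its only non-zero rows are $q = 0$, which is the complex $F$, and $q = r$, which lies in total degrees $\ge r-a > a$. Therefore $H^i(F) = H^i_*(E)$ for $i \le a$. In particular $F$ has no cohomology in negative degrees. Take $T$ to be the minimal complex of $\tau_{\ge 1} F$, so that there is a triangle $H^0(F) \to F \to T$. Since $H^0(F) \Lotimes \kk$ lies in degrees $\le 0$, the map $F^l \otimes \kk \to T^l \otimes \kk$ is surjective for $l = 0$ and bijective for $l \ge 1$.
\end{proof}

Putting the two Lemmas together, we arrive at a lower bound for the rank.

\begin{proposition}\label{Rank.Prop}
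Let $E$ be a vector bundle of rank $e$, width $w$ and reach $a$. Assume that $2 \le a < r/2$ and $\theta_a < 1/2$. Then
\[ e \ \ge \ \frac{(1 - 2\theta_a)(r+1)}{\theta_2 \theta_3 \cdots \theta_a}. \]
\end{proposition}

\begin{proof}
Normalize $E$ as in \eqref{Normalization}, take $F$ as in Lemma \ref{Complex.Lemma} (i), and put $f_l = \rk F^l$. Lemma \ref{Ratio.Lemma} applies to the complex $T$ of Lemma \ref{Complex.Lemma} (ii), and it yields
\[ f_1 \le \theta_a f_0 \qquad \text{and} \qquad f_{a-1} \le \theta_2 \cdots \theta_a \, f_0. \]
The dual complex $\Hom(F,S)$ is also minimal and concentrated in degrees $[-a,a]$. It represents $E^*$, which has the same width and reach as $E$. After a twist the same two Lemmas apply to it, giving $f_{-1} \le \theta_a f_0$. Since $E$ is the cohomology of $\widetilde F$ in position $0$,
\[ e \ \ge \ f_0 - f_1 - f_{-1} \ \ge \ (1 - 2\theta_a) f_0. \]

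It remains to show that $f_{a-1} \ge r+1$. We have $F^a \ne 0$, because $H^a(F) = H^a_*(E) \ne 0$. The map $\widetilde F^{a-1} \to \widetilde F^a$ is surjective, and hence so is its composition with the projection onto one line bundle summand of $\widetilde F^a$. By minimality, the non-zero entries of this composition are forms of positive degree. There are at most $f_{a-1}$ of them, and they have no common zero on $\PP^r$. Thus $f_{a-1} \ge r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.B}]
By Proposition \ref{Reach.Prop}, $a \le \log e$. Therefore $a \le aw \le r/4$, and so
\[ \theta_a \ \le \ \frac{r/4}{3r/4} \ = \ \frac13. \]
Suppose that $a \ge 2$, and note that $\theta_2 \le 2w/r \le 1/8$. If $a = 2$, Proposition \ref{Rank.Prop} gives
\[ e \ \ge \ \frac34 \cdot \frac{r+1}{\theta_2} \ > \ \frac{3r^2}{8w}. \]
If $a \ge 3$, then $1 - 2\theta_a \ge \theta_a \ge \theta_3 \cdots \theta_a$, and it gives $e \ge (r+1)/\theta_2 > r^2/2w$. Either inequality contradicts the hypothesis $e \le r^2/3w$. Thus $a = 1$, which is the asserted vanishing. The complex $\widetilde F$ of Lemma \ref{Complex.Lemma} is then a free monad for $E$.
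\end{proof}

\begin{remark}
In the situation of Theorem \ref{Thm.B}, suppose that $H^1_*(E) = 0$. Then $F^1 = 0$ by Nakayama's lemma, and $F$ is the minimal free resolution of $H^0_*(E)$. If in addition $E$ is $0$-regular and $H^0(E(-1)) = 0$, then this resolution is linear, and $E$ is a Steiner bundle. \qed
\end{remark}

\begin{example}[The limits of Theorem \ref{Thm.B}]\label{Sharpness.Example}
Let $r \ge 4$. The bundle $\Omega^2_{\PP^r}$ has width $1$, rank $\binom{r}{2}$, and $H^2_* \ne 0$. So the constant $1/3$ in the bound on the rank cannot be raised to $1/2$.

At the other extreme, work over $\CC$, put $V = H^0(\OO_{\PP^r}(1))$, and let $K \subseteq \Lambda^2 V$ be a general subspace of dimension $2r-1$. Then $K$ generates $\Omega^1_{\PP^r}(2)$, and there is an exact sequence
\[ 0 \lra E \lra K \otimes \OO_{\PP^r} \lra \Omega^1_{\PP^r}(2) \lra 0. \]
Here $E$ has rank $r-1$, and up to a twist it is dual to the Tango bundle \cite{Tango}. Its intermediate cohomology consists of $H^2(E(-2)) = \CC$ and the groups $H^1(E(q))$ with $q \ge 0$. The latter are the graded pieces of the Koszul module of $(V,K)$, and by the vanishing theorem of \cite{AFPRW} they are zero for $q \ge r-2$. Thus $w(E) \le r-1$ although $H^2_*(E) \ne 0$. So for ranks near $r$, the bound on the width in Theorem \ref{Thm.B} is optimal up to a factor of order $\log r$.
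\end{example}

\section{Proof of Theorem \ref{Thm.A}}

For statement (i) we need the result quoted in the Introduction, which holds in every characteristic.

\begin{theorem}[Mohan Kumar--Peterson--Rao \cite{KPR}]\label{KPR.Thm}
Let $E$ be a vector bundle of rank at most $r-2$ on $\PP^r$. If $H^i_*(E) = 0$ for $2 \le i \le r-2$, then $E$ splits.
\end{theorem}

For (ii) we take an exterior power of the complex $F$. This device also comes from \cite{KPR}; see \cite{MR} for related results in rank two.

\begin{lemma}\label{Exterior.Lemma}
Assume that $\kk$ has characteristic zero, and let $E$ be a vector bundle of rank $e$ and reach $a$, with $1 \le a < r/2$. Then $2a(e+1) \ge r+1$.
\end{lemma}

\begin{proof}
Let $F$ be as in Lemma \ref{Complex.Lemma}. Some $F^l$ with $l$ odd is non-zero, since otherwise all the differentials would vanish and $E$ would split. Let $G$ be the antisymmetric direct summand of $F^{\otimes (e+1)}$, with the usual sign rule. It is a minimal complex in degrees between $-a(e+1)$ and $a(e+1)$. It is non-zero, because it contains $\Sym^{e+1} F^l$. By the K\"unneth formula $\widetilde G$ is quasi-isomorphic to $\Lambda^{e+1} E = 0$, so the cohomology of $G$ has finite length.

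By Nakayama's lemma this cohomology is non-zero; let $p$ be least with $H^p(G) \ne 0$. Then $G^p \ne 0$, and also
\[ G^{p-r-1} \otimes \kk \ \cong \ \Tor_{r+1}(H^p(G), \kk) \ \ne \ 0, \]
since a non-zero module of finite length has a non-zero socle. Hence $r + 1 \le 2a(e+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.A}]
Suppose that $E$ does not split, so that $w \ge 1$ and $a \ge 1$. Since $w \le r/16$, we have $e \le r \le r^2/3w$.

In case (i), Theorem \ref{Thm.B} shows that $H^i_*(E) = 0$ for $2 \le i \le r-2$. This contradicts Theorem \ref{KPR.Thm}.

In case (ii), Proposition \ref{Reach.Prop} gives $a \le \log e$. Hence $2a(e+1) \le r$, contradicting Lemma \ref{Exterior.Lemma}.

For the last assertion, suppose that $1 \le w \le r/(4 \log r)$. Then $r \ge 16$, so $\log r \ge 4$. Thus $w \le r/16$ and $w \log e \le r/4$, and (i) applies.
\end{proof}

\begin{remark}
It is enough to control the width on a single linear subspace $\Lambda \subseteq \PP^r$. Suppose that $E|_\Lambda$ satisfies the hypotheses of Theorem \ref{Thm.B}, with $\dim \Lambda$ in place of $r$. If the $i$-th intermediate cohomology module of a bundle vanishes on a hyperplane, then the $i$-th and $(i+1)$-st vanish on the ambient space \cite[Lemma 2]{Coanda}. It follows inductively that $H^i_*(E) = 0$ for $2 \le i \le r-2$, and so $e \ge r-1$. Thus a bundle as in Theorem \ref{Thm.B} cannot be extended to $\PP^{e+2}$. \qed
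\end{remark}

\begin{remark}
The logarithm in Theorem \ref{Thm.A} (i) enters only through the bound on the reach. Indeed, by Proposition \ref{Rank.Prop} and Theorem \ref{KPR.Thm}, a bundle of rank at most $r-2$ and reach at most $a < r/2$ splits whenever $\theta_a \le 1/3$. For instance, if $H^i_*(E) = 0$ for $3 \le i \le r-3$, then it suffices that $w \le (r-1)/5$. We do not know whether there is a constant $c > 0$ such that every bundle of rank at most $r-2$ and width at most $cr$ splits. \qed
\end{remark}

\end{document}
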